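\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lm}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\btimes}{\mathbin{\hat{\otimes}}}
\newcommand{\id}{\iota}
\newcommand{\flip}{\mathrm{Flip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bornological and locally compact quantum groups]{A short proof that bornological quantum groups give locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L67, 16T05, 46A17}
\keywords{Bornological quantum groups, algebraic quantum groups, locally compact quantum groups, Haar weights}

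\begin{abstract}
Rivet and Yuncken showed that a bornological quantum group with a positive Haar integral has a $C^*$-completion which is a locally compact quantum group in the sense of Kustermans and Vaes. We give a short proof of this theorem by checking the axioms directly. The proof does not use Tomita--Takesaki theory, the Pontryagin dual, the modular element or analytic continuation, and it does not require the scaling constant to be $1$. It applies in particular to algebraic quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Kustermans and Vaes \cite{KV}, a locally compact quantum group is an operator algebra with a coproduct and two invariant weights. Examples often come in a more algebraic form, as an algebra of test functions with an invariant functional. Van Daele's algebraic quantum groups \cite{VD} are one such form. Voigt's bornological quantum groups \cite{Voigt} are more general, and include the algebra $C_c^\infty(G)$ of any Lie group.

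To pass from test functions to operator algebras, one has to complete the algebra and construct both Haar weights. This was done for algebraic quantum groups by Kustermans and Van Daele \cite{KvD}, and for bornological quantum groups by Rivet and Yuncken \cite[Theorem 1.1]{RY}. The purpose of this paper is to give a short proof of the latter result, in the following form.

\begin{thm}\label{thm:main}
Let $\sA(\GG)$ be a bornological quantum group with positive left integral $\phi$, and let $L^2(\GG)$ be the GNS space of $\phi$.
\begin{enumerate}[(i)]
\item Left multiplication defines an injective bounded $*$-representation $m$ of $\sA(\GG)$ by bounded operators on $L^2(\GG)$.
\item The norm closure $C_0^r(\GG)$ of $m(\sA(\GG))$ has a unique coproduct $\Delta_r$ such that
\[
 \Delta_r(m(b))(m(a)\otimes1)=(m\btimes m)(\Delta(b)(a\otimes1)),\qquad a,b\in\sA(\GG),
\]
and $(C_0^r(\GG),\Delta_r)$ is a reduced $C^*$-algebraic quantum group.
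\item There is a left Haar weight $\varphi$, with GNS space $L^2(\GG)$, such that $m(a)$ is integrable and $\varphi(m(a))=\phi(a)$ for every $a\in\sA(\GG)$.
\end{enumerate}
\end{thm}

The difficulty lies in the weights. In \cite{RY}, the complex powers of the modular elements of $\GG$ and $\hat\GG$ are first shown to be bornological multipliers. Radford's formula is then used to prove that the complex modular group preserves $\sA(\GG)$, and the left Haar weight is obtained from the theory of Hilbert algebras, as in \cite{KvD}. For algebraic quantum groups, Van Daele \cite{VD2} has given a simpler treatment, building on his work with De Commer \cite{DV}. It also relies on left Hilbert algebras. Moreover, it uses the fact that the algebra is spanned by eigenvectors of the modular element, which fails for $C_c^\infty(G)$ when $G$ is connected and not unimodular.

Our argument replaces all of this by three steps. Let $\Lambda$ be the GNS map of $\phi$.
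\begin{enumerate}
\item Right multiplication $r(c)$ by $c\in\sA(\GG)$ is bounded on $L^2(\GG)$. This follows from the boundedness of left multiplication by iterating the Cauchy--Schwarz inequality.
\item If $x\Lambda(c)=r(c)\xi$ for all $c$, we put $\varphi(x^*x)=\|\xi\|^2$. By allowing $x$ to take values in $K\otimes L^2(\GG)$, for a Hilbert space $K$, we obtain both additivity and left invariance from one polar decomposition. The approximate KMS property is built into the definition.
\item The unitary antipode $R$ can be constructed from the algebraic antipode without knowing any right Haar weight. Then $\varphi\circ R$ is such a weight.
\end{enumerate}

Several ingredients are borrowed. The construction of the $C^*$-algebra and its coproduct is that of \cite[Section 2]{KvD} and \cite[Section 3.1]{RY}. The iteration in the first step is the classical argument for Reid's inequality \cite{Reid}. The vectors $\xi$ in the second step are the left bounded vectors of Hilbert algebra theory, and the formula for $\varphi$ is the usual one there \cite[Chapters VI and VII]{Tak}, but we need no theorem from that theory. Representing the first leg of the multiplicative unitary on the GNS space of an arbitrary positive functional is a device used in \cite[Section 1]{KV2}. The polar decompositions in the third step, and the formula $\varphi\circ R$, go back to \cite{KvD,KV}. Our contribution is to combine these ideas so that modular theory is never needed. The further results of \cite{RY}, on complex powers and on quantum subgroups, are neither used nor reproved.

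Section \ref{sec:bqg} contains the definitions, the algebraic facts that we take from Voigt, and a lemma on the antipode. Section \ref{sec:lcqg} contains the proof of Theorem \ref{thm:main}.

One last remark concerns the hypotheses. The paper \cite{RY} is written under the standing assumption $\phi\circ S^2=\phi$, that is, that the scaling constant is $1$. We make no such assumption.

\section{Bornological quantum groups}\label{sec:bqg}

\subsection{Definitions}

Bornological vector spaces are complex, convex and complete, and Banach spaces carry the bornology of norm bounded sets. Bounded bilinear maps extend uniquely to the completed tensor product $\btimes$. Identities between bounded maps on a tensor product may therefore be checked on elementary tensors, and we shall do so without comment.

The space $\sA\btimes\sA$ is the separated inductive limit of the projective tensor products of the Banach spaces spanned by the bounded completant disks of $\sA$; see \cite[Chapter 1]{Meyer}. By the usual description of projective tensor products \cite[Chapter 2]{Ryan}, every $X\in\sA\btimes\sA$ has an expansion
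\begin{equation}\label{eq:series}
 X=\sum_{n}\lambda_n\,p_n\otimes q_n,\qquad \lambda_n\geq0,\quad \sum_n\lambda_n<\infty,
\end{equation}
with $(p_n)$ and $(q_n)$ bounded in $\sA$. A bounded linear or antilinear map into a Banach space may be applied to this series term by term.

The following is Voigt's definition, with the involution and the positivity condition added in \cite{RY}. We write $a^*$ for the involution, which is denoted $\overline a$ there.

\begin{defin}
A bornological quantum group is a nonzero essential bornological $*$-algebra $\sA=\sA(\GG)$ with the approximation property, together with the following data.
\begin{enumerate}[(i)]
\item A coassociative essential bounded $*$-homomorphism $\Delta:\sA\to\sM(\sA\btimes\sA)$ whose Galois maps
\begin{align*}
 \gamma(a\otimes b)&=\Delta(b)(a\otimes1), & \gamma'(a\otimes b)&=\Delta(b)(1\otimes a),\\
 \rho(a\otimes b)&=(a\otimes1)\Delta(b), & \rho'(a\otimes b)&=(1\otimes a)\Delta(b)
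\end{align*}
are bornological automorphisms of $\sA\btimes\sA$.
\item A bounded positive faithful functional $\phi$ with $(\id\btimes\phi)\Delta(a)=\phi(a)1$ for all $a\in\sA$.
\end{enumerate}
\end{defin}

Here $\sM$ denotes the multiplier algebra. Faithfulness means that either of $\phi(a\sA)=0$ and $\phi(\sA a)=0$ implies $a=0$. By the Cauchy--Schwarz inequality, we then have $\phi(a^*a)>0$ for $a\neq0$. Since $\sA$ is essential, the multiplication map $\sA\btimes\sA\to\sA$ is onto. We fix once and for all an element $u\in\sA$ with $\phi(u)=1$.

\subsection{The antipode and the modular automorphism}

We need two algebraic results of Voigt. Neither involves the involution or positivity.

First, there are a bounded counit $\epsilon$ and an antipode $S$ satisfying the Hopf algebra axioms. The map $S$ is a bornological automorphism which reverses both the product and the coproduct \cite[Section 4]{Voigt}. In particular $\phi\circ S$ is right invariant, and
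\begin{equation}\label{eq:hopf}
 (\id\btimes\epsilon)\gamma(a\otimes b)=ba,\qquad
 \gamma^{-1}=(S^{-1}\btimes\id)\,\rho\,(S\btimes\id).
\end{equation}
In Sweedler notation, the second identity is the familiar formula $\gamma^{-1}(a\otimes b)=S^{-1}(b_{(1)})a\otimes b_{(2)}$.

Secondly, by \cite[Proposition 5.3]{Voigt}, there is a bounded algebra automorphism $\sigma$ of $\sA$ such that
\begin{equation}\label{eq:sigma}
 \phi(ab)=\phi(b\sigma(a)),\qquad a,b\in\sA.
\end{equation}

Put $\kappa(a)=S^{-1}(a^*)$. This is a bounded multiplicative antilinear bijection of $\sA$. Let $\Theta$ be the bounded antilinear map on $\sA\btimes\sA$ given by $\Theta(a\otimes b)=\kappa(a)\otimes b^*$. The next lemma is standard for algebraic quantum groups.

\begin{lm}\label{lem:kappa}
We have $\Theta\gamma=\gamma^{-1}\Theta$ and $\kappa^2=\id$. Moreover, for each $b\in\sA$ there is $b'\in\sA$ such that $\phi(\kappa(a)^*b)=\phi(b'a)$ for all $a\in\sA$.
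\end{lm}

\begin{proof}
Since $\Delta$ is a $*$-map, $\gamma(X)^*=\rho(X^*)$. So \eqref{eq:hopf} gives
\[
 \Theta\gamma(X)=(S^{-1}\btimes\id)\rho(X^*)=\gamma^{-1}(S^{-1}\btimes\id)(X^*)=\gamma^{-1}\Theta(X).
\]
It follows that $\Theta^2=\kappa^2\btimes\id$ commutes with $\gamma$. Applying $\id\btimes\epsilon$, we find $\kappa^2(ba)=b\kappa^2(a)$. Thus $(\kappa^2(b)-b)\sA=0$, and $\kappa^2=\id$ by faithfulness. Equivalently, $\kappa(a)^*=S(a)$.

For the last claim, put $\phi'=\phi\circ S$ and $c=S^{-1}(b)$, and write $(1\otimes u)\Delta(c)=\rho(Z)$ with $Z\in\sA\btimes\sA$. The right invariance of $\phi'$ gives
\[
 \phi(S(a)b)=\phi'(ca)=(\phi'\btimes\phi)\big((1\otimes u)\Delta(ca)\big)=(\phi'\btimes\phi)\big(\rho(Z)\Delta(a)\big).
\]
The left invariance of $\phi$ gives $(\phi'\btimes\phi)(\rho(p\otimes q)\Delta(a))=\phi'(p)\phi(qa)$ for all $p,q\in\sA$. We may therefore take $b'=(\phi'\btimes\id)(Z)$.
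\end{proof}

\section{The associated locally compact quantum group}\label{sec:lcqg}

We begin by recalling what has to be proved. Tensor products of $C^*$-algebras are minimal, and inner products are linear in the second variable.

A weight $\varphi$ on a $C^*$-algebra $A$ is \emph{proper} if it is nonzero, densely defined and lower semicontinuous. Put $\sN_\varphi=\{x\in A\mid\varphi(x^*x)<\infty\}$. The \emph{integrable} elements are the linear combinations of positive elements of finite weight. Given a GNS construction $(H_\varphi,\pi_\varphi,\Lambda_\varphi)$, a vector $v\in H_\varphi$ is \emph{right bounded} if there is a constant $C$ with $\|\pi_\varphi(x)v\|\leq C\|\Lambda_\varphi(x)\|$ for all $x\in\sN_\varphi$. A proper weight is \emph{approximately KMS} if the right bounded vectors are dense \cite[Definitions 1.33 and 1.34]{KV}.

\begin{defin}[{\cite[Definition 4.1]{KV}}]\label{def:KV}
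A reduced $C^*$-algebraic quantum group is a $C^*$-algebra $A$ with a coassociative nondegenerate $*$-homomorphism $\Delta:A\to M(A\otimes A)$ satisfying the following conditions.
\begin{enumerate}[(i)]
\item The elements $(\omega\otimes\id)\Delta(x)$, with $\omega\in A^*$ and $x\in A$, have closed linear span $A$. So do the elements $(\id\otimes\omega)\Delta(x)$.
\item There is a faithful approximately KMS weight $\varphi$ which is left invariant: $\varphi((\omega\otimes\id)\Delta(y))=\|\omega\|\varphi(y)$ for all $\omega\in A^*_+$ and all $y\in A_+$ with $\varphi(y)<\infty$.
\item There is an approximately KMS weight $\psi$ which is right invariant: $\psi((\id\otimes\omega)\Delta(y))=\|\omega\|\psi(y)$ for all $\omega\in A^*_+$ and all $y\in A_+$ with $\psi(y)<\infty$.
\end{enumerate}
\end{defin}

\subsection{The regular representation and the coproduct}

Let $\theta$ be a bounded positive functional on $\sA$. A GNS map for $\theta$ is a linear map $\Lambda_\theta$ from $\sA$ onto a dense subspace of a Hilbert space $H_\theta$, such that $\ip{\Lambda_\theta(a)}{\Lambda_\theta(b)}=\theta(a^*b)$. Such a map is bounded. For $\theta=\phi$ we drop the subscript, here and below. Thus $H=L^2(\GG)$, and $\Lambda$ is injective. For $X\in\sA\btimes\sA$ we write
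\[
 [X]_\theta=(\Lambda_\theta\btimes\Lambda)(X)\in H_\theta\otimes H,
\]
so that $\ip{[X]_\theta}{[Y]_\theta}=(\theta\btimes\phi)(X^*Y)$.

\begin{lm}\label{lem:W}
There is a unitary $W_\theta$ on $H_\theta\otimes H$ with $W_\theta^*[X]_\theta=[\gamma X]_\theta$ for all $X$. The unitary $W=W_\phi$ satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$.
\end{lm}

\begin{proof}
By left invariance,
\[
 \ip{[\gamma(a\otimes b)]_\theta}{[\gamma(c\otimes d)]_\theta}
 =(\theta\btimes\phi)\big((a^*\otimes1)\Delta(b^*d)(c\otimes1)\big)=\theta(a^*c)\phi(b^*d).
\]
Hence $[X]_\theta\mapsto[\gamma X]_\theta$ is a well-defined isometry. Its range is dense because $\gamma$ is onto. By coassociativity, $\gamma_{12}\gamma_{23}$ and $\gamma_{23}\gamma_{13}\gamma_{12}$ both send $a\otimes b\otimes c$ to $c_{(1)}b_{(1)}a\otimes c_{(2)}b_{(2)}\otimes c_{(3)}$. So $W_{12}^*W_{23}^*=W_{23}^*W_{13}^*W_{12}^*$.
\end{proof}

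\begin{prop}\label{prop:m}
The formula $m(a)\Lambda(b)=\Lambda(ab)$ defines an injective nondegenerate bounded $*$-representation $m:\sA\to B(H)$. The norm closure $A=C_0^r(\GG)$ of $m(\sA)$ is also the norm closure of $\{(\id\otimes\omega)(W)\mid\omega\in B(H)_*\}$.
\end{prop}

\begin{proof}
Write $\omega_{\xi,\eta}=\ip{\xi}{\,\cdot\;\eta}$. Define bounded maps $e:\sA\btimes\sA\to\sA$ and $\mu:\sA\btimes\sA\to B(H)$ by
\[
 e=(\id\btimes\phi)\rho',\qquad \mu(f\otimes g)=(\id\otimes\omega_{\Lambda(f^*),\Lambda(g)})(W^*).
\]
For $h,k\in\sA$ we have
\[
 \ip{\Lambda(k)}{\mu(f\otimes g)\Lambda(h)}
 =(\phi\btimes\phi)\big((k^*\otimes f)\Delta(g)(h\otimes1)\big)
 =\phi(k^*e(f\otimes g)h).
\]
Thus $\mu(X)\Lambda(h)=\Lambda(e(X)h)$ for all $X$. The map $e$ has the bounded right inverse $s(a)=(\rho')^{-1}(a\otimes u)$. So $m=\mu\circ s$ is a bounded map into $B(H)$ with the required formula, and $m\circ e=\mu$.

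Clearly $m$ is a $*$-homomorphism. It is injective by faithfulness. It is nondegenerate because the multiplication map is onto, so that the vectors $\Lambda(ab)$ are total by \eqref{eq:series}. Finally, $m$ and $\mu$ have the same range, and the functionals $\omega_{\Lambda(f^*),\Lambda(g)}$ are total in $B(H)_*$. Hence $A$ is the closure of the set of slices $(\id\otimes\omega)(W^*)$. Taking adjoints gives the last claim.
\end{proof}

Since $\gamma((1\otimes b)X)=\Delta(b)\gamma(X)$, we have
\begin{equation}\label{eq:implement}
 W_\theta^*(1\otimes m(b))W_\theta\,[X]_\theta=[\Delta(b)X]_\theta,\qquad b\in\sA,\ X\in\sA\btimes\sA.
\end{equation}
For $x\in A$ we define $\Delta_r(x)=W^*(1\otimes x)W$.

\begin{prop}\label{prop:coproduct}
The map $\Delta_r$ is a coassociative nondegenerate $*$-homomorphism from $A$ to $M(A\otimes A)$. It satisfies condition (i) of Definition \ref{def:KV}, and
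\begin{equation}\label{eq:coproduct}
\begin{aligned}
 \Delta_r(m(b))(m(a)\otimes1)&=(m\btimes m)\gamma(a\otimes b),\\
 \Delta_r(m(b))(1\otimes m(a))&=(m\btimes m)\gamma'(a\otimes b).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The bounded map $m\btimes m:\sA\btimes\sA\to A\otimes A$ satisfies $(m\btimes m)(Y)[X]=[YX]$, so \eqref{eq:coproduct} follows from \eqref{eq:implement}. As $\gamma$ and $\gamma'$ are onto, each of the sets $\Delta_r(A)(A\otimes1)$ and $\Delta_r(A)(1\otimes A)$ has closed linear span $A\otimes A$. Therefore $\Delta_r$ maps into $M(A\otimes A)$ and is nondegenerate. Condition (i) follows by slicing, because the functionals $\omega(\,\cdot\,x)$ with $\omega\in A^*$ and $x\in A$ are norm total in $A^*$.

Lastly, $(\Delta_r\otimes\id)\Delta_r(x)$ and $(\id\otimes\Delta_r)\Delta_r(x)$ are the conjugates of $1\otimes1\otimes x$ by $W_{23}W_{12}$ and $W_{13}W_{23}$, respectively. They agree by Lemma \ref{lem:W}, since $W_{12}$ commutes with $1\otimes1\otimes x$.
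\end{proof}

\subsection{Right multiplication}

\begin{prop}\label{prop:r}
The formula $r(c)\Lambda(a)=\Lambda(ac)$ defines a bounded linear map $r:\sA\to B(H)$. Its range is a nondegenerate $*$-algebra which commutes with $A$.
\end{prop}

\begin{proof}
At first we regard $r(c)$ as an endomorphism of $\Lambda(\sA)$. By \eqref{eq:sigma} we have $\phi(c^*a^*b)=\phi(a^*b\sigma(c^*))$, so $r(c)$ has the formal adjoint $r(\sigma(c^*))$. Put $d=c\sigma(c^*)$. Then $r(d)=r(\sigma(c^*))r(c)$ is symmetric.

Let $v=\Lambda(a)$ be a unit vector and put $t_k=\|r(d)^kv\|$. We have
\[
 t_k^2=\ip{v}{r(d)^{2k}v}\leq t_{2k}.
\]
By induction, whenever $k$ is a power of $2$,
\[
 t_1^k\leq t_k=\|\Lambda(ad^k)\|\leq\|m(a)\|\,\|m(d)\|^{k-1}\|\Lambda(d)\|.
\]
Taking $k$th roots and letting $k\to\infty$, we get $t_1\leq\|m(d)\|$. Since $\|r(c)v\|^2=\ip{v}{r(d)v}\leq t_1$, it follows that
\[
 \|r(c)\|^2\leq\|m(c\sigma(c^*))\|.
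\]
So $r(c)$ extends to $H$, and $r$ is a bounded map. We have $r(c)^*=r(\sigma(c^*))$ and $r(c)r(b)=r(bc)$. Nondegeneracy holds because the vectors $\Lambda(ac)$ are total, and $r(c)$ commutes with $m(\sA)$ by associativity.
\end{proof}

\subsection{The left Haar weight}

\begin{defin}
Let $K$ be a Hilbert space and $z:H\to K\otimes H$ a bounded operator. We call $z$ an \emph{intertwiner} if $z\,r(c)=(1\otimes r(c))z$ for all $c\in\sA$. We call $\xi\in K\otimes H$ a \emph{symbol} of $z$ if
\[
 z\Lambda(c)=(1\otimes r(c))\xi\qquad\text{for all }c\in\sA.
\]
\end{defin}

An operator has at most one symbol, because $r(\sA)$ is a nondegenerate $*$-algebra. An operator with a symbol is an intertwiner, because $r(bc)=r(c)r(b)$. Taking $K=\CC$, we see that every element of $A$ is an intertwiner and that $m(a)$ has symbol $\Lambda(a)$.

For $y\in A_+$ we define
\[
 \varphi(y)=\begin{cases}\|\eta\|^2&\text{if $y^{1/2}$ has a symbol $\eta$,}\\ \infty&\text{if $y^{1/2}$ has no symbol.}\end{cases}
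\]

\begin{lm}\label{lem:symbol}
Let $z:H\to K\otimes H$ be an intertwiner with $z^*z\in A$. Then $\varphi(z^*z)$ is finite if and only if $z$ has a symbol $\xi$, and in that case $\varphi(z^*z)=\|\xi\|^2$.
\end{lm}

\begin{proof}
Let $z=U|z|$ be the polar decomposition. As $U$ is the strong limit of $z(|z|+1/n)^{-1}$, it is an intertwiner. As $r(\sA)$ is self-adjoint, we also have $U^*(1\otimes r(c))=r(c)U^*$. So if $|z|$ has symbol $\eta$, then $z$ has symbol $U\eta$. Conversely, if $z$ has symbol $\xi$, then $|z|=U^*z$ has symbol $U^*\xi$. When the symbols exist, uniqueness gives $\xi=U\eta$ and $\eta=U^*\xi$, whence $\|\xi\|=\|\eta\|$.
\end{proof}

\begin{prop}\label{prop:weight}
The map $\varphi$ is a faithful approximately KMS weight on $A$. It has a GNS construction $(H,\id,\Lambda_\varphi)$, where $\Lambda_\varphi(x)$ is the symbol of $x$. For every $a\in\sA$, the element $m(a)$ is integrable and $\varphi(m(a))=\phi(a)$.
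\end{prop}

\begin{proof}
Homogeneity is clear. For additivity, apply Lemma \ref{lem:symbol} to the column $z=(y_1^{1/2},y_2^{1/2}):H\to\CC^2\otimes H$. It satisfies $z^*z=y_1+y_2$, and a symbol of $z$ is just a pair of symbols of its entries.

Suppose that $y_n\to y$ in $A_+$ and $\varphi(y_n)\leq C<\infty$. Then $y_n^{1/2}\to y^{1/2}$, and the symbols of the $y_n^{1/2}$ have a weak cluster point $\eta$ with $\|\eta\|^2\leq C$. This $\eta$ is a symbol of $y^{1/2}$. Thus $\varphi$ is lower semicontinuous.

By Lemma \ref{lem:symbol}, $\sN_\varphi$ consists of the elements of $A$ which have a symbol, and $\varphi(x^*x)=\|\Lambda_\varphi(x)\|^2$. The map $\Lambda_\varphi$ is linear, and $\Lambda_\varphi(x'x)=x'\Lambda_\varphi(x)$ for $x'\in A$, since $A$ commutes with $r(\sA)$. Moreover $\Lambda_\varphi(m(a))=\Lambda(a)$. So $\varphi$ is proper and $(H,\id,\Lambda_\varphi)$ is a GNS construction. The definition of a symbol gives
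\[
 \|x\Lambda(c)\|\leq\|r(c)\|\,\|\Lambda_\varphi(x)\|,\qquad x\in\sN_\varphi,\ c\in\sA.
\]
This shows both that $\varphi$ is faithful and that it is approximately KMS.

Finally, the multiplication map is onto. By \eqref{eq:series} and polarization, $\sA$ is therefore spanned by elements $a=\sum_n\lambda_nq_n^*q_n$ with $\lambda_n\geq0$ summable and $(q_n)$ bounded. For such an element, the column $z=(\lambda_n^{1/2}m(q_n))_n:H\to\ell^2\otimes H$ satisfies $z^*z=m(a)$ and has symbol $(\lambda_n^{1/2}\Lambda(q_n))_n$. Lemma \ref{lem:symbol} gives $\varphi(m(a))=\sum_n\lambda_n\phi(q_n^*q_n)=\phi(a)$.
\end{proof}

\begin{prop}\label{prop:left}
The weight $\varphi$ is left invariant.
\end{prop}

\begin{proof}
Let $\omega\in A_+^*$, with GNS representation $\pi$ on $K$ and cyclic vector $\zeta$. For the functional $\theta=\omega\circ m$ we may take $H_\theta=K$ and $\Lambda_\theta(a)=\pi(m(a))\zeta$. Put $\Delta_\pi=(\pi\otimes\id)\Delta_r$. Applying $\pi\otimes\id$ to the first formula in \eqref{eq:coproduct} and evaluating at $\zeta\otimes\Lambda(c)$, we obtain
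\begin{equation}\label{eq:Dpi}
 \Delta_\pi(m(b))[a\otimes c]_\theta=[\Delta(b)(a\otimes c)]_\theta
 =(1\otimes r(c))W_\theta^*(\Lambda_\theta(a)\otimes\Lambda(b)).
\end{equation}
Comparison with \eqref{eq:implement} shows that $\Delta_\pi(x)=W_\theta^*(1\otimes x)W_\theta$ for $x\in m(\sA)$, and hence for all $x\in A$.

We claim that for all $x\in\sN_\varphi$, $\eta\in K$ and $c\in\sA$,
\begin{equation}\label{eq:key}
 \Delta_\pi(x)(\eta\otimes\Lambda(c))=(1\otimes r(c))W_\theta^*(\eta\otimes\Lambda_\varphi(x)).
\end{equation}
By continuity we may assume that $\eta=\Lambda_\theta(a)$. Fix $a$ and $c$, and expand $\gamma^{-1}(a\otimes c)=\sum_n\lambda_np_n\otimes q_n$ as in \eqref{eq:series}. The left side of \eqref{eq:key} is then
\[
 W_\theta^*\sum_n\lambda_n\,\Lambda_\theta(p_n)\otimes x\Lambda(q_n)
 =W_\theta^*\sum_n\lambda_n\,\Lambda_\theta(p_n)\otimes r(q_n)\Lambda_\varphi(x).
\]
The sequences $\|\Lambda_\theta(p_n)\|$ and $\|r(q_n)\|$ are bounded. So each side of \eqref{eq:key} is a fixed bounded operator $H\to K\otimes H$ applied to $\Lambda_\varphi(x)$. By \eqref{eq:Dpi}, these two operators agree on the dense subspace $\Lambda(\sA)$. This proves the claim.

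Now let $y\in A_+$ with $\varphi(y)<\infty$, and put $x=y^{1/2}$. Define $z:H\to K\otimes H$ by $zv=\Delta_\pi(x)(\zeta\otimes v)$. Then $z^*z=(\omega\otimes\id)\Delta_r(y)$, which lies in $A$ by Proposition \ref{prop:coproduct}. By \eqref{eq:key}, $z$ has symbol $W_\theta^*(\zeta\otimes\Lambda_\varphi(x))$. Lemma \ref{lem:symbol} now gives
\[
 \varphi((\omega\otimes\id)\Delta_r(y))=\|\zeta\|^2\|\Lambda_\varphi(x)\|^2=\|\omega\|\varphi(y).\qedhere
\]
\end{proof}

\subsection{The unitary antipode and the right Haar weight}

Consider the two antilinear involutions of $\Lambda(\sA)$ given by
\[
 G_0\Lambda(a)=\Lambda(\kappa(a)),\qquad T_0\Lambda(a)=\Lambda(a^*).
\]
By Lemma \ref{lem:kappa} and \eqref{eq:sigma}, respectively,
\[
 \ip{G_0\Lambda(a)}{\Lambda(b)}=\phi(b'a),\qquad
 \ip{T_0\Lambda(a)}{\Lambda(b)}=\phi(\sigma^{-1}(b)a).
\]
For fixed $b$, both expressions are continuous in $\Lambda(a)$. Hence $G_0$ and $T_0$ have densely defined adjoints and are closable. Write the polar decompositions of their closures as $G=I|G|$ and $T=J|T|$.

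The graph of $G$ is invariant under the flip, so $G$ is injective with dense range and $G=G^{-1}$. Thus $I$ is antiunitary and $G=I^{-1}(I|G|^{-1}I^{-1})$. Uniqueness of the polar decomposition gives $I^2=1$. In the same way, $J$ is antiunitary and $J^2=1$.

\begin{lm}\label{lem:IJ}
We have $(I\otimes J)W^*=W(I\otimes J)$.
\end{lm}

\begin{proof}
The algebraic tensor product of two positive self-adjoint operators, restricted to the tensor product of two cores, has a positive self-adjoint closure \cite[Theorem VIII.33]{RS}. Let $P$ be this closure for $|G|$ and $|T|$, with both cores equal to $\Lambda(\sA)$. Then $F=(I\otimes J)P$ is the closure of $G_0\otimes T_0$, and it has dense range.

By \eqref{eq:series}, the graph of $F$ is the closure of the set of pairs $([X],[\Theta X])$ with $X\in\sA\btimes\sA$. By Lemma \ref{lem:kappa}, the unitary $W^*\oplus W$ sends such a pair to
\[
 ([\gamma X],[\gamma^{-1}\Theta X])=([\gamma X],[\Theta\gamma X]).
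\]
As $\gamma$ is bijective, $W^*\oplus W$ maps the graph of $F$ onto itself. This means that $FW^*=WF$, with equality of domains. In other words,
\[
 \big((I\otimes J)W^*\big)(WPW^*)=\big(W(I\otimes J)\big)P,
\]
and the lemma follows from uniqueness of the polar decomposition.
\end{proof}

Define normal involutive $*$-antiautomorphisms of $B(H)$ by $R(x)=Ix^*I$ and $j(x)=Jx^*J$. Lemma \ref{lem:IJ} says that $(R\otimes j)(W)=W$.

\begin{prop}\label{prop:right}
We have $R(A)=A$ and $(R\otimes R)\Delta_r=\flip\circ\Delta_r\circ R$ on $A$. The weight $\psi=\varphi\circ R$ is right invariant and approximately KMS.
\end{prop}

\begin{proof}
Let $x=(\id\otimes\omega)(W)$ with $\omega\in B(H)_*$. Then $R(x)=(\id\otimes\omega j)(W)$, so $R(A)=A$ by Proposition \ref{prop:m}. By Lemma \ref{lem:W} we have $\Delta_r(x)=(\id\otimes\id\otimes\omega)(W_{13}W_{23})$. Since $R\otimes R\otimes j$ reverses products and fixes $W_{13}$ and $W_{23}$, we get
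\[
 (R\otimes R)\Delta_r(x)=(\id\otimes\id\otimes\omega j)(W_{23}W_{13})=\flip(\Delta_r(R(x))).
\]
By density, this identity holds for all $x\in A$.

Now let $\omega\in A_+^*$ and let $y\in A_+$ with $\psi(y)<\infty$. The identity just proved and Proposition \ref{prop:left} give
\[
 \psi((\id\otimes\omega)\Delta_r(y))=\varphi((\omega R\otimes\id)\Delta_r(R(y)))=\|\omega\|\psi(y).
\]

For $y\in A_+$ we have $\psi(y)=\varphi(IyI)$. So $\psi$ is proper, $\sN_\psi=I\sN_\varphi I$, and $\Lambda_\psi(x)=I\Lambda_\varphi(IxI)$ defines a GNS construction $(H,\id,\Lambda_\psi)$. The vectors $I\Lambda(c)$ are dense in $H$, and they are right bounded because
\[
 \|xI\Lambda(c)\|=\|IxI\Lambda(c)\|\leq\|r(c)\|\,\|\Lambda_\psi(x)\|,\qquad x\in\sN_\psi.\qedhere
\]
\end{proof}

\subsection{Verification of the axioms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:m}. Proposition \ref{prop:coproduct} gives the coproduct in part (ii), and it is unique because $A$ acts nondegenerately on $H$. In Definition \ref{def:KV}, condition (i) holds by Proposition \ref{prop:coproduct}, condition (ii) by Propositions \ref{prop:weight} and \ref{prop:left}, and condition (iii) by Proposition \ref{prop:right}. Hence $(C_0^r(\GG),\Delta_r)$ is a reduced $C^*$-algebraic quantum group with left Haar weight $\varphi$. Part (iii) of the theorem is contained in Proposition \ref{prop:weight}.
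\end{proof}

\end{document}
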